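# A short proof of the Nie–Verstraëte theorem on random greedy independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Verstraëte determined the expected size of the random greedy independent set in a regular uniform hypergraph, up to an explicit error depending on the girth. We give a short, self-contained proof with the same error. The greedy set and the solution of the associated differential equation are both fixed points of order-reversing maps. Iterating the two maps places the selection probability and its predicted value in the same interval, and the usual estimate for Picard iterates bounds the length of that interval.

## 1. Introduction

Let $G$ be a finite hypergraph with vertex set $V$. The *random greedy algorithm* starts with $I=\varnothing$. As long as possible, it adds to $I$ a vertex chosen uniformly from those outside $I$ whose addition does not complete an edge. The *girth* of $G$ is the length of its shortest Berge cycle, where two edges sharing two vertices form a cycle of length 2.

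**Theorem 1** (Nie and Verstraëte [6, Theorem 4]). *Let $r\ge1$, $d\ge2$ and $g\ge4$ be integers, and put $m=\lfloor (g-1)/2\rfloor$. Let $u$ be the positive solution of*
$$\sum_{j\ge0}\binom{j+d-2}{d-2}\frac{u^{rj+1}}{rj+1}=1,$$
*and put*
$$f=u-\frac{u^{r+1}}{r+1},\qquad \epsilon=\frac{d(d-1)^{m-1}}{r\prod_{j=1}^{m}(j+1/r)}.$$
*If $G$ is an $(r+1)$-uniform $d$-regular hypergraph of girth $g$ on $n$ vertices, then $|\mathbb P(v\in I)-f|\le\epsilon$ for every vertex $v$. In particular,*
$$(f-\epsilon)n\le \mathbb E|I|\le(f+\epsilon)n .$$

The arXiv statement in [6] has a sum in place of the product in $\epsilon$. This is a misprint, since the proof there gives the product. Section 3.1 shows that our argument also proves the statement as printed.

**Previous proofs.** For graphs, Lauer and Wormald [5] obtained the limiting constant. Gamarnik and Goldberg [2] gave an explicit error, with $\lfloor g/2\rfloor$ in place of $m$. Nie and Verstraëte [6] extended their method to hypergraphs. That proof has two parts:

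1. It localises the algorithm. This uses influence-blocking subhypergraphs, a count of the orderings that make a hypergraph path monotone, a union bound, and a coupling of $G$ with a hypertree.
2. It proves that a recursion on hypertrees converges as the height grows, and derives a differential equation for the limit.

Krivelevich, Mészáros, Michaeli and Shikhelman [4] recovered the asymptotic result through local limits. They run the algorithm on an infinite hypertree, which streamlines the second part. They still need control of monotone paths to define that process, and a coupling to compare it with $G$. The shortest earlier route I know to the full theorem combines their calculation with the path estimate of [6].

Recent work, such as [7], finds independent sets of size $(1-o(1))fn$ as $d\to\infty$ under much weaker hypotheses. It uses other processes and does not give Theorem 1.

**What is new.** The proof below removes both the localisation and the passage to the limit. It uses no monotone paths, no coupling, no infinite tree and no convergence argument. Its only probabilistic calculation is the product formula for disjoint branches of a finite tree, which the earlier proofs also need. The new point is to apply alternating bounds to vertex sets in $G$ itself, so that their marginals are given *exactly* by Picard iterates.

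This also gives a sharper statement. Define functions on $[0,1]$, and a functional $J$, by
$$y_0=0,\qquad y_{k+1}(t)=\int_0^t\bigl(1-y_k(s)^r\bigr)^{d-1}ds,\qquad J(z)=\int_0^1\bigl(1-z(s)^r\bigr)^d\,ds. \tag{1}$$

**Theorem 2.** *Under the hypotheses of Theorem 1, both $\mathbb P(v\in I)$ and $f$ lie between $J(y_{m-1})$ and $J(y_m)$. Moreover, $|J(y_m)-J(y_{m-1})|\le\epsilon$.*

Theorem 1 follows at once. As an example, for cubic graphs of girth 5 we have $\epsilon=1$, while the interval in Theorem 2 is $[1/4,\,31/70]$.

**Credit for the ingredients.** Random arrival times are standard. The recursion (1) and its alternating behaviour appear, in other notation, in the convergence argument of [6]. For pairwise conflicts, the sets $S_k$ below are, up to indexing, the $k$-Matérn sets of Nguyen and Baccelli [3]. They are closely related to the parallel greedy algorithm [1] and to the alternating fixpoint of logic programming [9]. No result from these papers is used.

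## 2. Proof of Theorem 2

We use the following observation twice.

**Observation.** *Let $T$ be an order-reversing map from a partially ordered set to itself. Suppose there is a least element $x_0$, and put $x_{k+1}=T(x_k)$. Then any fixed point $x$ of $T$ lies between $x_k$ and $x_{k+1}$ for every $k\ge0$.*

Indeed, applying $T$ to $x_0\le x$ gives $x\le x_1$. Now apply $T$ to $x_0\le x\le x_1$ a total of $k$ times.

### Step 1. The greedy set is a fixed point

Give the vertices independent uniform arrival times $t_w\in[0,1]$, which are almost surely distinct. Scan the vertices in order of arrival, and accept each one unless it completes an edge with previously accepted vertices. By symmetry, the next accepted vertex is always uniform among the eligible ones, so this generates $I$.

For $S\subseteq V$, let $\Phi(S)$ be the set of vertices $w$ for which there is **no** edge $e\ni w$ whose other $r$ vertices all lie in $S$ and arrive before $w$. Then $\Phi$ reverses inclusion, and the acceptance rule says exactly that $\Phi(I)=I$.

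Put $S_0=\varnothing$ and $S_{k+1}=\Phi(S_k)$, so that $S_1=V$. By the Observation, $I$ lies between $S_m$ and $S_{m+1}$. Hence
$$\mathbb P(v\in I)\ \text{ lies between }\ \mathbb P(v\in S_m)\ \text{ and }\ \mathbb P(v\in S_{m+1}). \tag{2}$$

### Step 2. The constant $f$ comes from a fixed point

Since $d\ge2$, the function
$$H(x)=\int_0^x\frac{ds}{(1-s^r)^{d-1}}=\sum_{j\ge0}\binom{j+d-2}{d-2}\frac{x^{rj+1}}{rj+1}$$
is an increasing bijection from $[0,1)$ to $[0,\infty)$. Its inverse $y$ satisfies $y(0)=0$, $y(1)=u$ and $y'=(1-y^r)^{d-1}$. Thus $y$, restricted to $[0,1]$, is a fixed point of the map $y_k\mapsto y_{k+1}$ in (1), and
$$J(y)=\int_0^1(1-y^r)\,y'\,dt=u-\frac{u^{r+1}}{r+1}=f.$$

That map and $J$ both reverse the pointwise order on continuous functions $[0,1]\to[0,1]$. By the Observation, $y$ lies between $y_{m-1}$ and $y_m$. Hence
$$f\ \text{ lies between }\ J(y_{m-1})\ \text{ and }\ J(y_m). \tag{3}$$

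### Step 3. The two intervals are the same

We show that
$$\mathbb P(v\in S_{k+1})=J(y_k)\qquad(0\le k\le m). \tag{4}$$

Since $g>2m$, the edges containing a vertex at distance less than $m$ from $v$ form a hypertree of depth $m$ rooted at $v$. The root has $d$ child edges. Every other vertex of depth less than $m$ has one parent edge and $d-1$ child edges. Each child edge contains $r$ children.

Call every vertex of this tree *$0$-good*. For $k\ge1$, call a vertex $w$ of depth at most $m-k$ *$k$-good* if it has no child edge whose $r$ children are all $(k-1)$-good and earlier than $w$. This property depends only on the times of $w$ and its descendants. We prove two facts by induction on $k$, for $w$ of depth at most $m-k$. Both are trivial for $k=0$.

**(a)** *If $w=v$, or if $w$ arrives before its parent, then $w$ is $k$-good if and only if $w\in S_{k+1}$.*

The parent edge, if there is one, contains a vertex later than $w$. So only child edges can exclude $w$ from $S_{k+1}=\Phi(S_k)$. By induction, a child earlier than $w$ lies in $S_k$ if and only if it is $(k-1)$-good. This proves (a).

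**(b)** *Given $t_w=t$, the probability that $w$ is $k$-good is $(1-y_k(t)^r)^c$, where $c=d$ if $w=v$ and $c=d-1$ otherwise.*

By induction, a given child is $(k-1)$-good and arrives before time $t$ with probability
$$\int_0^t\bigl(1-y_{k-1}(s)^r\bigr)^{d-1}ds=y_k(t).$$
These events involve disjoint subtrees, so they are independent of one another and of $t_w$. There are $c$ child edges with $r$ children each, which proves (b).

Taking $w=v$ and integrating over $t$ gives (4). So the intervals in (2) and (3) coincide.

### Step 4. The interval is short

For $k\ge1$ put $D_k(t)=\int_0^t|y_k^r-y_{k-1}^r|\,ds$. Since $y_1(t)=t$, we have $D_1(t)=t^{r+1}/(r+1)$. The mean value theorem, applied to (1), gives
$$|J(y_k)-J(y_{k-1})|\le d\,D_k(1),\qquad |y_{k+1}(t)-y_k(t)|\le(d-1)D_k(t).$$
All the iterates satisfy $0\le y_k(s)\le s$, so it also gives
$$D_{k+1}(t)\le\int_0^t rs^{r-1}|y_{k+1}(s)-y_k(s)|\,ds\le r(d-1)\int_0^t s^{r-1}D_k(s)\,ds.$$
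By induction,
$$D_k(t)\le\frac{(r(d-1))^{k-1}\,t^{kr+1}}{\prod_{j=1}^k(jr+1)}.$$
Therefore
$$|J(y_m)-J(y_{m-1})|\le \frac{d\,(r(d-1))^{m-1}}{\prod_{j=1}^m(jr+1)}=\epsilon .$$
This completes the proof of Theorems 2 and 1. ∎

## 3. Two complements

Neither of the following is needed for the proof above.

### 3.1. The error term as printed

Let $\epsilon'$ be obtained from $\epsilon$ by replacing $\prod_{j=1}^m(j+1/r)$ with $\sum_{j=1}^m(j+1/r)$. We check that the interval in Theorem 2 also has length at most $\epsilon'$.

For $m=1$ we have $\epsilon'=\epsilon$. For $m\ge3$ the product is at least $m!\,(1+1/r)\ge m(m+1)/2+m/r$, which is the sum. So $\epsilon\le\epsilon'$.

For $m=2$, put $a=y_2(t)^r$ and $b=y_1(t)^r=t^r$. Step 4 gives $0\le b-a\le r(d-1)t^{2r}/(r+1)$. Factoring the difference of $d$-th powers gives
$$(1-a)^d-(1-b)^d\le(b-a)\bigl(1+(d-1)(1-b)\bigr)\le d(b-a)(1-b/2).$$
Hence
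$$|J(y_2)-J(y_1)|\le\frac{rd(d-1)}{r+1}\int_0^1t^{2r}\Bigl(1-\frac{t^r}{2}\Bigr)dt\le\frac{rd(d-1)}{(r+1)(3r+1)}\le\frac{d(d-1)}{3r+2}=\epsilon'.$$

### 3.2. Concentration

The second result of [6], Theorem 5 there, concerns linear $(r+1)$-uniform hypergraphs of maximum degree $d$, with $r$ and $d$ fixed. It states that
$$\mathbb P\bigl(\bigl||I|-\mathbb E|I|\bigr|>b(n)\sqrt n\bigr)\to0\quad\text{whenever } b(n)\to\infty.$$
This follows from Chebyshev's inequality and the next bound with $\Delta=rd$. Linearity is not needed.

**Proposition 3.** *If every vertex of an $n$-vertex hypergraph has at most $\Delta$ neighbours, then $\operatorname{Var}|I|\le e^{2\Delta^2}n$.*

*Proof.* The Efron–Stein inequality [8] states that a square-integrable function $Z$ of independent variables satisfies $\operatorname{Var}Z\le\frac12\sum_i\mathbb E(Z-Z^{(i)})^2$. Here $Z^{(i)}$ is obtained by independently resampling the $i$-th variable.

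Resample $t_v$, and let $X_v$ be the set of vertices whose membership in $I$ changes. By the acceptance rule, each $w\in X_v\setminus\{v\}$ either is a neighbour of $v$ or has an earlier neighbour in $X_v\setminus\{v\}$. So there is a sequence $v,w_1,\dots,w_k=w$ of distinct vertices, with consecutive ones neighbours, such that $t_{w_1}<\dots<t_{w_k}$.

For each $k$ there are at most $\Delta^k$ candidate sequences, and each has increasing times with probability $1/k!$. The triangle inequality in $L^2$ and the Cauchy–Schwarz inequality give
$$\mathbb E|X_v|^2\le\Bigl(\sum_{k\ge0}\frac{\Delta^k}{\sqrt{k!}}\Bigr)^2\le\Bigl(\sum_{k\ge0}2^{-k}\Bigr)\Bigl(\sum_{k\ge0}\frac{(2\Delta^2)^k}{k!}\Bigr)=2e^{2\Delta^2}.$$
Now apply the Efron–Stein inequality to $Z=|I|$. ∎

## References

1. D. Coppersmith, P. Raghavan and M. Tompa, Parallel graph algorithms that are efficient on average, *Inform. and Comput.* 81 (1989), 318–333.
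2. D. Gamarnik and D. A. Goldberg, Randomized greedy algorithms for independent sets and matchings in regular graphs: exact results and finite girth corrections, *Combin. Probab. Comput.* 19 (2010), 61–85.
3. T. V. Nguyen and F. Baccelli, On the generating functionals of a class of random packing point processes, arXiv:1311.4967 (2013).
4. M. Krivelevich, T. Mészáros, P. Michaeli and C. Shikhelman, Greedy maximal independent sets via local limits, *Random Structures Algorithms* 64 (2024), 986–1015.
5. J. Lauer and N. Wormald, Large independent sets in regular graphs of large girth, *J. Combin. Theory Ser. B* 97 (2007), 999–1009.
6. J. Nie and J. Verstraëte, Randomized greedy algorithm for independent sets in regular uniform hypergraphs with large girth, *Random Structures Algorithms* 59 (2021), 79–95. Numbering follows arXiv:2005.00064.
7. J. Schillewaert and J. Verstraëte, Maximal independent sets in set systems, arXiv:2611.20167 (2026).
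8. J. M. Steele, An Efron–Stein inequality for nonsymmetric statistics, *Ann. Statist.* 14 (1986), 753–758.
9. A. Van Gelder, The alternating fixpoint of logic programs with negation, *J. Comput. System Sci.* 47 (1993), 185–221.
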